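\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ext}{{\rm ext}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof for the perturbed Robin bi-Laplacian]
{A short proof of the isoperimetric inequality for the perturbed
Robin bi-Laplacian in a planar exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the bi-Laplacian with tension and a negative Robin parameter
outside a bounded convex planar set. Lotoreichik proved that, under an upper
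bound on the curvature of the boundary, the exterior of a disk maximizes the
lowest eigenvalue, provided that it has a radial ground state. He verified this
proviso for large tension. We give a short self-contained proof of his theorem,
in which the inequality follows from the monotonicity of a single integral in
the curvature. A shift of the radial variable shows that the ground state
outside a disk is always radial, so the proviso can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The Robin bi-Laplacian models a plate whose edge is elastically supported, and
a second-order perturbation accounts for tension. It was studied on bounded
domains by Chasman and Langford~\cite{CL22} and by Buoso and
Kennedy~\cite{BK22}. Lotoreichik~\cite{L22} carried it over to planar exterior
domains and found an isoperimetric inequality for its lowest eigenvalue. Our aim
is to prove this inequality by simpler means.

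Throughout the paper $\tau\ge0$ and $\gamma<0$ are fixed, $\Omega\subset\dR^2$
is a bounded convex $C^2$-smooth domain, $\kappa\ge0$ is the curvature of
$\p\Omega$, and $\Omega^\ext:=\dR^2\setminus\overline\Omega$. Let $\sfH_\Omega$
be the self-adjoint operator in $L^2(\Omega^\ext)$ associated with the form
\begin{equation}\label{eq:form}
 \frh_\Omega[u]:=\int_{\Omega^\ext}\big(|D^2u|^2+\tau|\nabla u|^2\big)\dd x
 +\gamma\int_{\p\Omega}|u|^2\dd s,\qquad u\in H^2(\Omega^\ext),
\end{equation}
where $|D^2u|^2=\sum_{i,j}|\p_i\p_ju|^2$. The bottom of its spectrum is a
negative eigenvalue $\lambda_1^{\tau,\gamma}(\Omega^\ext)$, whose eigenfunctions
we call ground states.

\begin{thm}\label{thm:main}
Let $\tau\ge0$ and $\gamma<0$, and let $\cB\subset\dR^2$ be a disk of radius
$R>0$. For every bounded convex $C^2$-smooth domain $\Omega\subset\dR^2$ with
$\max\kappa\le\frac1R$ one has
\[
 \lambda_1^{\tau,\gamma}(\Omega^\ext)\le\lambda_1^{\tau,\gamma}(\cB^\ext),
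\]
with equality exactly when $\Omega$ is congruent to $\cB$.
\end{thm}

In~\cite[Thm.~1.1]{L22} this is proved under the hypothesis that $\sfH_\cB$ has
a radial ground state, and the hypothesis is verified for $\tau\ge\frac1{R^2}$.
Theorem~\ref{thm:disk} below verifies it for all $\tau\ge0$.

We keep the test function of~\cite{L22}, namely the ground state for the disk
transplanted as a function of the distance to $\Omega$. Each of the three parts
of the argument becomes shorter.
\begin{itemize}
\item Ground states exist by a cut-off argument and the compactness of the
trace. We neither compute the essential spectrum nor compare resolvents.
\item For the disk we diagonalize the rotations on the finite-dimensional
lowest eigenspace, and we compute just one column of the Hessian of a non-radial
mode. This replaces the fiber operators, the orthogonal decomposition of
$\sfH_\cB$, and the polar computations of~\cite[Sec.~3 and App.~B]{L22}.
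\item The domains are compared on each normal ray separately. The energy on a
ray increases with the curvature at its foot and vanishes when this curvature is
$\frac1R$. The total curvature identity and the comparison of perimeters are not
needed.
\end{itemize}
Only textbook facts are used without proof.

Theorem~\ref{thm:disk} settles the question on non-radial ground states raised
in~\cite[Sec.~1 and Rem.~3.5]{L22}. The new idea is to cut the profile of such a
state at the maximum of its modulus and to slide the outer part back to the
boundary. We do not address the other question of~\cite{L22}, which concerns
fixed perimeter and non-convex domains.

Let us indicate the origins of the remaining ideas. Test functions depending on
the distance to the boundary are classical; see Payne and
Weinberger~\cite{PW61}. Krej\v{c}i\v{r}\'{\i}k and Lotoreichik~\cite{KL18,KL20}
applied them to the lowest eigenvalue of the Robin Laplacian in exterior
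domains, and our cut-off is a smooth version of the logarithmic one
in~\cite{KL18}. The constraint on $\max\kappa$ and the use of the monotonicity
of $k\mapsto k^2/(1+kt)$ appear in the work of Exner and
Lotoreichik~\cite{EL22} on the second Robin eigenvalue, and again in~\cite{L22}.
Radial symmetry of ground states is routine for the Laplacian but can fail for
plates, for instance on planar clamped annuli; see~\cite{BM25} and the
references therein. For the Robin plate on a ball it is proved in~\cite{CL22}
for a range of negative boundary parameters.

Section~\ref{sec:general} deals with the existence of ground states and
Section~\ref{sec:disk} with their symmetry outside a disk.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{The lowest eigenvalue in a planar exterior domain}\label{sec:general}

In this section we check that $\sfH_\Omega$ is well defined and has ground
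states. We write $\|\cdot\|$ for the norm of $L^2(\Omega^\ext)$ and use two
standard facts. First, $(\|D^2u\|^2+\|u\|^2)^{1/2}$ is an equivalent norm on
$H^2(\Omega^\ext)$; see~\cite[Chap.~IV]{Adams}. Second, the trace map
$H^2(\Omega^\ext)\to L^2(\p\Omega)$ is compact, and for every $\varepsilon>0$
there is a constant $C_\varepsilon$ such that
\[
 \|u\|_{L^2(\p\Omega)}^2\le\varepsilon\|u\|_{H^2(\Omega^\ext)}^2
 +C_\varepsilon\|u\|^2.
\]
This is~\cite[Thm.~1.5.1.10]{Gr} and Rellich's theorem, applied to the
intersection of $\Omega^\ext$ with a large disk.

Consequently, $(\frh_\Omega[u]+C\|u\|^2)^{1/2}$ is an equivalent norm on
$H^2(\Omega^\ext)$ for large $C$. The form~\eqref{eq:form} is therefore closed
and semibounded, and it defines a self-adjoint operator $\sfH_\Omega$ with
\begin{equation}\label{eq:minmax}
 \lambda_1^{\tau,\gamma}(\Omega^\ext):=\inf\sigma(\sfH_\Omega)
 =\inf_{0\ne u\in H^2(\Omega^\ext)}\frac{\frh_\Omega[u]}{\|u\|^2}.
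\end{equation}

\begin{prop}\label{prop:ev}
The number $\lambda_1^{\tau,\gamma}(\Omega^\ext)$ is a negative isolated
eigenvalue of $\sfH_\Omega$ of finite multiplicity.
\end{prop}

\begin{proof}
Choose $\rho$ with $\overline\Omega\subset\{|x|<\rho\}$ and a smooth function
$\chi$ equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge2\rho$. Put
$u_N(x):=\frac1N\sum_{j=1}^N\chi(2^{-j}x)$. Then $u_N=1$ on $\p\Omega$, and the
derivatives of the summands live in disjoint annuli. By scaling,
\[
 \frh_\Omega[u_N]\le\frac1N\int_{\dR^2}
 \big(|D^2\chi|^2+\tau|\nabla\chi|^2\big)\dd x+\gamma|\p\Omega|,
\]
which is negative for large $N$. Thus
$\lambda:=\lambda_1^{\tau,\gamma}(\Omega^\ext)<0$.

If $\lambda$ were in the essential spectrum, Weyl's criterion would give unit
vectors $v_m$ tending weakly to zero in $L^2(\Omega^\ext)$ with
$\frh_\Omega[v_m]\to\lambda$. They are bounded in $H^2(\Omega^\ext)$ and hence
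tend weakly to zero there too. Their traces then tend to zero in
$L^2(\p\Omega)$, and~\eqref{eq:form} yields $\lambda\ge0$, a contradiction.
\end{proof}

\section{The ground state in the exterior of a disk}\label{sec:disk}

In this section we prove the radial symmetry. We centre $\cB$ at the origin,
use polar coordinates $(r,\theta)$, and set
\[
 r=R+t,\qquad \mu:=-\lambda_1^{\tau,\gamma}(\cB^\ext)>0.
\]
Let $X$ be the space of real functions $f$ with
$f,f',f''\in L^2((0,\infty);(1+t)\dd t)$. Since $X\subset H^2(0,\infty)$, its
elements are $C^1$ on $[0,\infty)$ and vanish at infinity. For $f\in X$ we
abbreviate
\[
 E_f:=|f''|^2+\tau|f'|^2+\mu f^2.
\]
For $g\in X$ the Hessian of the radial function $u=g(t)$ has the eigenvalues
$g''$ and $g'/r$. Hence $u\in H^2(\cB^\ext)$, and by~\eqref{eq:minmax}
\begin{equation}\label{eq:Q}
 Q[g]:=\int_0^\infty\Big(rE_g+\frac{|g'|^2}{r}\Big)\dd t+\gamma Rg(0)^2
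 =\frac{\frh_\cB[u]+\mu\|u\|^2}{2\pi}\ge0.
\end{equation}

\begin{thm}\label{thm:disk}
For all $\tau\ge0$, $\gamma<0$ and $R>0$, every ground state of $\sfH_\cB$ is
radial. In particular, there is a non-zero $f_\circ\in X$ with $Q[f_\circ]=0$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to one variable.}
The rotations act as commuting unitary operators on the lowest eigenspace, which
is finite-dimensional by Proposition~\ref{prop:ev}. This space is therefore
spanned by ground states of the form $u=f(t)e^{\ii n\theta}$ with $n\in\dZ$. It
is also invariant under $u(r,\theta)\mapsto\overline{u(r,-\theta)}$, which
replaces $f$ by $\overline f$, so we may take each $f$ real. Then $f\in X$,
because $|f'|\le|\nabla u|$ and $|f''|\le|D^2u|$. Both claims follow once we
show that $n=0$ for every such $u$.

Suppose that $n\ne0$. The polar frame $\mathbf e_r,\mathbf e_\theta$ does not
depend on $r$, so
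\[
 (D^2u)\,\mathbf e_r=\p_r\nabla u
 =\big(f''\,\mathbf e_r+\ii n(f/r)'\,\mathbf e_\theta\big)e^{\ii n\theta}.
\]
As the Hessian is symmetric, $|D^2u|^2\ge|f''|^2+2|(f/r)'|^2$. The equality
$\frh_\cB[u]+\mu\|u\|^2=0$ thus implies
\begin{equation}\label{eq:mode}
 0\ge\int_0^\infty\big(rE_f+2r|(f/r)'|^2\big)\dd t+\gamma Rf(0)^2.
\end{equation}

\smallskip
\noindent\emph{Step 2: cutting at the maximum.}
Let $|f|$ attain its maximum at $a\ge0$. Integrating the identity
\begin{equation}\label{eq:identity}
 r|(f/r)'|^2=\frac{|f'|^2}{r}-\frac{f^2}{r^3}-\Big(\frac{f^2}{r^2}\Big)'
\end{equation}
over $(a,\infty)$ and using $(R+a)^{-2}=\int_a^\infty2r^{-3}\dd t$, we get
\[
 \int_a^\infty r|(f/r)'|^2\dd t
 =\int_a^\infty\Big(\frac{|f'|^2}{r}+\frac{2f(a)^2-f^2}{r^3}\Big)\dd t
 >\int_a^\infty\frac{|f'|^2}{r}\dd t.
\]
Insert this into~\eqref{eq:mode}, discard the non-negative integral over
$(0,a)$, and use $\gamma f(0)^2\ge\gamma f(a)^2$. In terms of
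$g:=f(\cdot+a)\in X$ the result is
\begin{equation}\label{eq:cut}
 0>\int_0^\infty\Big((r+a)E_g+\frac{2|g'|^2}{r+a}\Big)\dd t+\gamma Rg(0)^2.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison with the radial energy.}
For $t\ge a$ we have $\frac1r\le\frac2{r+a}$. If $a>0$, then $g'(0)=f'(a)=0$,
and the Cauchy--Schwarz inequality gives
$|g'(t)|^2\le t\int_0^\infty|g''|^2\le r\int_0^\infty E_g$. Using the first
bound on $(a,\infty)$ and the second on $(0,a)$, we obtain
\[
 \int_0^\infty\frac{|g'|^2}{r}\dd t
 \le\int_0^\infty\Big(aE_g+\frac{2|g'|^2}{r+a}\Big)\dd t.
\]
Together with~\eqref{eq:cut} this gives $Q[g]<0$, which
contradicts~\eqref{eq:Q}.
\end{proof}

\begin{remark}
The theorem of~\cite{L22} asserts radial symmetry only for
$\tau\ge\frac1{R^2}$, and in that range Steps~2 and~3 reduce to one line. The
angular part of $\tau|\nabla u|^2$ allows us to add $\tau f^2/r$ to the
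integrand in~\eqref{eq:mode}. Since $\tau>r^{-2}$, integration
of~\eqref{eq:identity} over $(0,\infty)$ then gives $Q[f]<0$ directly. A similar
integration by parts is used in~\cite[Thm.~3.4]{L22}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\emph{Step 1: the energy on a normal ray.}
Let $\sigma\colon\dR/L\dZ\to\p\Omega$ be a parametrization by arc length and let
$\nu$ be the outer unit normal, so that $\nu'=\kappa\sigma'$. By convexity each
point of $\Omega^\ext$ is uniquely written as $\sigma(s)+t\nu(s)$ with $t>0$.
This map has the orthogonal partial derivatives $(1+\kappa t)\sigma'$ and $\nu$,
so it is a $C^1$-diffeomorphism and $\dd x=(1+\kappa t)\dd s\dd t$.

Take $\mu$ and $f=f_\circ$ from Section~\ref{sec:disk}, and define $u:=f(t)$ on
$\Omega^\ext$. Then $\nabla u=f'(t)\nu(s)$, and differentiation in $t$ and in
$s$ gives
\[
 (D^2u)\,\nu=f''\nu,\qquad
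 (D^2u)\,\sigma'=\frac{\kappa f'}{1+\kappa t}\,\sigma'.
\]
Since $f\in X$ and $\kappa$ is bounded, it follows that $u\in H^2(\Omega^\ext)$
and
\begin{equation}\label{eq:rays}
 \frh_\Omega[u]+\mu\|u\|^2=\int_0^Lq(\kappa(s))\dd s,
\end{equation}
where
\[
 q(k):=\int_0^\infty\Big((1+kt)E_f+\frac{k^2}{1+kt}|f'|^2\Big)\dd t
 +\gamma f(0)^2,\qquad k\ge0.
\]

\smallskip
\noindent\emph{Step 2: monotonicity in the curvature.}
For $t>0$ both $1+kt$ and $\frac{k^2}{1+kt}$ are strictly increasing in $k$, and
$E_f\ge\mu f^2\not\equiv0$. Hence $q$ is strictly increasing. Moreover,
$q(\frac1R)=\frac1RQ[f]=0$. As $\kappa\le\frac1R$, the right-hand side
of~\eqref{eq:rays} is non-positive, and~\eqref{eq:minmax} gives
\[
 \lambda_1^{\tau,\gamma}(\Omega^\ext)\le-\mu=\lambda_1^{\tau,\gamma}(\cB^\ext).
\]
Since $\kappa$ is continuous, the inequality is strict unless
$\kappa\equiv\frac1R$, that is, unless $\Omega$ is a disk of radius $R$. For
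such a disk equality holds by translation invariance. \qed

\begin{remark}
The hypothesis $\max\kappa\le\frac1R$ can be weakened to
$\frac1L\int_0^L\kappa^2\dd s\le\frac1{R^2}$. Indeed, the function
$y\mapsto y/(1+t\sqrt y)$ has the non-increasing derivative
$\frac12(1+t\sqrt y)^{-1}+\frac12(1+t\sqrt y)^{-2}$, and $\sqrt y$ is strictly
concave. Hence $y\mapsto q(\sqrt y)$ is strictly concave and increasing. By
Jensen's inequality the right-hand side of~\eqref{eq:rays} is at most
$Lq(\frac1R)=0$, with equality only if $\kappa\equiv\frac1R$.
\end{remark}

\end{document}
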